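\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\td}{Td}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Equivariant Riemann-Roch]
{A short proof of Riemann-Roch for equivariant Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
This paper gives a short proof of the equivariant Riemann-Roch theorem
of Edidin and Graham \cite{EG00}. Let a linear algebraic group $G$ act on
a separated algebraic space $X$ of finite type over a field. Their theorem
provides a map
$$
\tau^G: G^G(X) \rightarrow \widehat{G^G(X)_\Q}
\stackrel{\simeq}{\rightarrow} \prod_{i=0}^\infty CH^i_G(X)_\Q
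$$
in which the second arrow is an isomorphism. The middle term is the
rational Grothendieck group of equivariant coherent sheaves, completed at
the augmentation ideal of $R(G)$. The map is functorial in the same ways as
the ordinary Riemann-Roch map, and for a free action it is the
Riemann-Roch map of $X/G$. We prove all of this in the original
generality: the field is arbitrary, $G$ need not be smooth or connected,
and $X$ need not be smooth or a scheme.

The proof rests on one calculation. Embed $G$ in $GL_n$, and let $I$ be
the augmentation ideal of $R(GL_n)$. Let $U_m$ be the variety of
$m$-tuples of $n \times n$ matrices, at least one of which is invertible.
We show (Theorem \ref{t.comp}) that, with integer coefficients,
\begin{equation} \label{e.main}
G^G(X)/I^m G^G(X) \simeq G\big((X \times U_m)/G\big)
\qquad \text{for every } m \geq 1.
\end{equation}
For $m=1$ this comes from choosing an invertible matrix one column at a
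time. Each new column lies in the complement of a vector subbundle, and
removing the subbundle divides the Grothendieck group by one element of
$R(GL_n)$. The general case is the case $m=1$ applied $m$ times. Given
\eqref{e.main}, the equivariant Riemann-Roch isomorphism is the inverse
limit of the ordinary ones for the spaces $(X \times U_m)/G$.

The proof in \cite{EG00} uses open sets in representations whose
complements are unions of invariant linear subspaces, and constructs these
for triangular groups. Following Atiyah and Segal \cite{AS}, it therefore
passes from $G$ to $GL_n$ by induction of actions, and from $GL_n$ to a
Borel subgroup by a transfer, checking that $\tau^G$ respects both steps.
It also uses Segal's comparison of augmentation ideals and Brion's theorem
on generators of torus-equivariant Chow groups. None of these steps or
results is needed here. Since \eqref{e.main} holds exactly at each level,
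the $I$-adic form of the theorem requires no comparison of topologies.

Other completion theorems are closely related. Totaro
\cite[Theorem 3.1]{Totaro} treated the case where $X$ is a point, using a
theorem of Merkurjev \cite{Mer}, the $K$-theory of Grassmannians and the
$\gamma$-filtration. Krishna \cite{Kri} extended Totaro's result to linear
actions of smooth groups on quasi-projective schemes, and observed that
Riemann-Roch follows. There are also versions for $K$-theory spectra, such
as those of Carlsson and Joshua \cite{CJ}, who reduce to a torus, and of
Krishna and Nath \cite{KN}. We do not use any of these theorems.

Each ingredient of our argument has a precedent. For schemes, the case
$m=1$ of \eqref{e.main} is essentially Merkurjev's theorem for $GL_n$,
which he obtained from a spectral sequence; its analogue for Chow groups
goes back to Grothendieck \cite{Gro}. Dividing by one Euler class at a time
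is a familiar way to compute with Stiefel bundles in topology, and Schwede
\cite[Section 2]{Sch} finds generators for the augmentation ideal of
$U(n)$-equivariant bordism in this way. The varieties $U_m$ are algebraic
versions of the Milnor joins used in \cite{AS}, and are standard
approximations to $EG$; see \cite[Section 4.2]{MV} and
\cite[Section 3.1]{Kri}. The Koszul calculation, and the passage from a
closed set to its powers, appear for linear subspaces in
\cite[Section 2.3]{EG00}. The contribution of this paper is to apply these
ideas together to the determinant hypersurface. This gives \eqref{e.main}
directly, for every group and every space.

\subsection{Contents}
Section \ref{s.comp} proves \eqref{e.main}. Section \ref{s.tau} constructs
$\tau^G$ and checks its functorial properties; the construction is that of
\cite{EG00}, and is included to make the paper self-contained. Section
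\ref{s.iso} proves the isomorphism for the $I$-adic completion. Section
\ref{s.more} shows that this is also the completion at the augmentation
ideal of $R(G)$.

\subsection{Conventions and notation}
Fix a field $k$ and a closed subgroup scheme $G \subset GL_n$ over $k$,
with $n \geq 1$. A \emph{space} is a separated algebraic space of finite
type over $k$. We use the following standard facts.

\medskip

{\bf Free actions.}
An action on $Y$ is \emph{free} if $G \times Y \rightarrow Y \times Y$ is a
closed embedding. In that case there is a principal bundle
$Y \rightarrow Y/G$ of algebraic spaces \cite[Proposition 22]{EG98}. The
quotient is separated, because its diagonal pulls back to this closed
embedding.

A \emph{pair} $(V,U)$ is a representation $V$ of $G$ together with a
nonempty invariant open set $U$ on which $G$ acts freely. For any
$G$-space $X$ the action on $X \times U$ is then free, and we put
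$X_U = (X \times U)/G$.

\medskip

{\bf Equivariant $K$-theory.}
The Grothendieck groups of equivariant coherent sheaves and of equivariant
vector bundles on $Y$ are $G^G(Y)$ and $K^G(Y)$. Write $R = R(GL_n)$, and
let $I \subset R$ and $I_G \subset R(G)$ be the ideals of virtual
representations of dimension zero. Each $G^G(Y)$ is an $R$-module, and flat
pullback and proper push-forward are $R$-linear. Two basic properties are
due to Thomason \cite[Theorems 2.7 and 4.1]{Tho}.

\emph{Localization.} If $Z \subset Y$ is an invariant closed subspace, then
$$G^G(Z) \rightarrow G^G(Y) \rightarrow G^G(Y-Z) \rightarrow 0$$
is exact.

\emph{Homotopy.} If $W \rightarrow Y$ is an equivariant vector bundle, then
pullback $G^G(Y) \rightarrow G^G(W)$ is bijective.

For a free action, descent gives $G^G(Y) = G(Y/G)$. A pair $(V,U)$ thus
determines a pullback $k_U: G^G(X) \rightarrow G^G(X \times U) = G(X_U)$.

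\medskip

{\bf Equivariant Chow groups.}
From now on Chow groups have rational coefficients, and $CH^i(Z)$ is the
group of cycle classes of dimension $\dim Z - i$. The equivariant groups
are those of \cite{EG98}. Each pair gives a pullback
$$r_U: CH^i_G(X) \rightarrow CH^i(X_U),$$
which by definition is bijective for $i < \codim(V-U)$. Its target vanishes
for $i > \dim X_U$, so $r_U$ extends to a map
$\prod_i CH^i_G(X) \rightarrow CH^*(X_U)$. Equivariant Chern classes,
push-forwards and pullbacks are defined on the spaces $X_U$, and commute
with the maps $r_U$. If $G$ acts freely on $X$, then
$CH^*_G(X) = CH^*(X/G)$, and $r_U$ is pullback along $X_U \rightarrow X/G$.

\medskip

{\bf Ordinary Riemann-Roch.}
For every space $Z$ there is an isomorphism
$$\tau_Z: G(Z)_\Q \rightarrow CH^*(Z).$$
It commutes with proper push-forward, and
$\tau_Z(\epsilon\alpha) = \ch(\epsilon)\tau_Z(\alpha)$ for
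$\epsilon \in K(Z)$. If $f: W \rightarrow Z$ is an l.c.i.\ morphism of
schemes which embed in smooth schemes, then
\begin{equation} \label{e.pull}
\tau_W f^* = \td(T_f)\, f^* \tau_Z .
\end{equation}
See \cite[Theorem 18.3 and Corollary 18.3.2]{Fulton}, and \cite{Gillet} for
the extension to algebraic spaces. This is the same non-equivariant input
as in \cite{EG00}.

\section{Completions} \label{s.comp}
Grothendieck groups in this section have integer coefficients.

\subsection{A geometric description}
Let $E = k^n$ be the standard representation of $GL_n$, and let $M = E^n$
be the space of $n \times n$ matrices, with the action by left
multiplication. Let $D \subset M$ be the hypersurface $\det = 0$, and put
$$U_m = M^m - D^m.$$
Thus $U_1 = GL_n$, the complement of $U_m$ has codimension $m$, and
$U_m \times M \subset U_{m+1}$.

The $n \times nm$ matrices of rank $n$ form a principal $GL_n$-bundle over
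a Grassmannian. The Grassmannian is separated, so $GL_n$ acts freely on
these matrices. Hence the closed subgroup $G$ acts freely on the invariant
open subset $U_m$, and $(M^m,U_m)$ is a pair. For this pair we write $X_m$,
$k_m$, $r_m$ in place of $X_U$, $k_U$, $r_U$.

\begin{thm} \label{t.comp}
For every $G$-space $X$ and every $m \geq 1$, the map
$k_m: G^G(X) \rightarrow G(X_m)$ is surjective with kernel $I^m G^G(X)$.
\end{thm}

\subsection{Proof of Theorem \ref{t.comp}}
For a vector bundle $Q$, write $\lambda_t(Q) = \sum_i [\Lambda^i Q]\,t^i$.

\begin{lemma} \label{l.koszul}
Let $W$ be an equivariant vector bundle on a $G$-space $Y$, and let $F$ be
an equivariant subbundle with quotient $Q$. Then pullback
$G^G(Y) \rightarrow G^G(W-F)$ is surjective with kernel
$\lambda_{-1}(Q^*)\,G^G(Y)$.
\end{lemma}

\begin{proof}
Let $p: W \rightarrow Y$ and $q: F \rightarrow Y$ be the projections and
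$i: F \rightarrow W$ the inclusion. The subspace $F$ is the zero scheme of
the tautological section of $p^*Q$. Locally on $Y$, the components of this
section are some of the fiber coordinates of $W$. They therefore form a
regular sequence on $p^*\F$, for any equivariant coherent sheaf $\F$ on
$Y$. So the Koszul complex $p^*(\Lambda^\bullet Q^* \otimes \F)$ is an
equivariant resolution of $i_*q^*\F$, and
$$i_*q^*\alpha = p^*\big(\lambda_{-1}(Q^*)\,\alpha\big)
\qquad \text{for } \alpha \in G^G(Y).$$
By homotopy, $p^*$ and $q^*$ are bijective. The lemma is now the
localization sequence for $F \subset W$.
\end{proof}

\begin{lemma} \label{l.frame}
For every $G$-space $Y$, pullback $G^G(Y) \rightarrow G^G(Y \times GL_n)$
is surjective with kernel $I\,G^G(Y)$.
\end{lemma}

\begin{proof}
Let $S_j \subset E^j$ be the variety of linearly independent $j$-tuples, so
that $S_0$ is a point and $S_n = GL_n$. For $j<n$, the $j$ vectors span a
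subbundle $F_j$ of $S_j \times E \rightarrow S_j$, and
$$S_{j+1} = (S_j \times E) - F_j.$$
These vectors are $GL_n$-invariant sections, so $F_j$ is equivariantly
trivial. The quotient bundle $Q_j$ therefore satisfies
$$\lambda_t(Q_j^*) = \lambda_t(E^*)(1+t)^{-j}
\qquad \text{in } K^{GL_n}(S_j)[[t]].$$
Thus each $[\Lambda^i Q_j^*]$ is the image of an element of $R$. Choose
$e_j \in R$ whose image is the finite sum $\lambda_{-1}(Q_j^*)$.

Lemma \ref{l.koszul}, applied over $Y \times S_j$, shows that pullback
induces an isomorphism
$$G^G(Y \times S_j)/e_j\,G^G(Y \times S_j) \simeq G^G(Y \times S_{j+1}).$$
Hence $G^G(Y) \rightarrow G^G(Y \times GL_n)$ is surjective with kernel
${\mathfrak a}\,G^G(Y)$, where
${\mathfrak a} = (e_0,\ldots,e_{n-1}) \subset R$.

The ideal ${\mathfrak a}$ does not depend on $G$ or $Y$. To identify it,
take $G = GL_n$ and let $Y$ be a point. The map is then the dimension
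homomorphism $R \rightarrow G^{GL_n}(GL_n) = \Z$, so ${\mathfrak a} = I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.comp}]
Since $M - D = GL_n$, homotopy and localization turn Lemma \ref{l.frame}
into the following statement: for every $G$-space $Y$, the image of the
push-forward
$$G^G(Y \times D) \rightarrow G^G(Y \times M)$$
is $I\,G^G(Y \times M)$. Each of the $m$ inclusions
$$X \times D^m \subset X \times D^{m-1} \times M \subset \cdots
\subset X \times M^m$$
has the form $Y \times D \subset Y \times M$, after reordering the factors.
Push-forward is $R$-linear, so the image of $G^G(X \times D^m)$ in
$G^G(X \times M^m)$ is $I^m G^G(X \times M^m)$. The cokernel is
$G^G(X \times U_m) = G(X_m)$ by localization, and
$G^G(X \times M^m) = G^G(X)$ by homotopy.
\end{proof}

\section{Construction of the Riemann-Roch map} \label{s.tau}
This section follows \cite[Section 3]{EG00}. It does not use Theorem
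\ref{t.comp}.

\subsection{The definition}
We first extend \eqref{e.pull} to the morphisms of algebraic spaces that we
need.

\begin{lemma} \label{l.smooth}
Formula \eqref{e.pull} holds for every smooth quasi-projective morphism of
spaces $f: W \rightarrow Z$.
\end{lemma}

\begin{proof}
By Chow's lemma \cite[Theorem IV.3.1]{Knutson}, every integral closed
subspace of $Z$ is the image of a quasi-projective scheme under a proper
birational morphism. By d\'evissage and induction on the dimension of
supports, $G(Z)$ is generated by classes $p_*\beta$, where
$p: Z' \rightarrow Z$ is proper and $Z'$ is a quasi-projective scheme. Let
$f': W' \rightarrow Z'$ and $q: W' \rightarrow W$ be the base changes of $f$
and $p$. Then $W'$ is a quasi-projective scheme, so \eqref{e.pull} holds
for $f'$. Flat base change and the projection formula give
\begin{align*}
\tau_W f^*p_*\beta = q_*\tau_{W'}f'^*\beta
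&= q_*\big(\td(q^*T_f)\,f'^*\tau_{Z'}\beta\big)\\
&= \td(T_f)\,f^*\tau_Z\,p_*\beta. \qedhere
\end{align*}
\end{proof}

Suppose that $G$ acts freely on $Y$ and that $(V,U)$ is a pair. Then $Y_U$
is open in the vector bundle on $Y/G$ associated to $V$. We denote such
associated bundles again by $V$. For the projection
$\pi: Y_U \rightarrow Y/G$, the lemma says
\begin{equation} \label{e.bundle}
\td(V)^{-1}\,\tau_{Y_U}\,\pi^* = \pi^*\,\tau_{Y/G}.
\end{equation}

\begin{prop} \label{p.tau}
For every $G$-space $X$ there is a unique homomorphism
$\tau^G: G^G(X)_\Q \rightarrow \prod_{i=0}^\infty CH^i_G(X)$ such that, for
all pairs $(V,U)$,
\begin{equation} \label{e.def}
r_U\,\tau^G = \td(V)^{-1}\,\tau_{X_U}\,k_U .
\end{equation}
\end{prop}

\begin{proof}
Fix $\alpha \in G^G(X)_\Q$ and a degree $i$. Let $t_U \in CH^i(X_U)$ be the
degree $i$ part of $\td(V)^{-1}\tau_{X_U}k_U\alpha$. Choose a pair
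$(V',U')$ with $\codim(V'-U') > i$. The $i$-th component of $\tau^G\alpha$
is forced to be $\beta = r_{U'}^{-1}(t_{U'})$, which is additive in
$\alpha$.

It remains to check that $r_U\beta = t_U$ for every pair $(V,U)$. Let $\pi$
and $\pi'$ be the projections from $X_{U \times U'}$ to $X_U$ and $X_{U'}$.
By \eqref{e.bundle}, $\pi^*t_U = t_{U \times U'} = \pi'^*t_{U'}$. Therefore
$$\pi^*t_U = \pi'^*r_{U'}\beta = \pi^*r_U\beta.$$
The space $X_{U \times U'}$ is obtained from a vector bundle on $X_U$ by
removing a closed subspace of codimension greater than $i$. So $\pi^*$ is
injective in degree $i$, and $t_U = r_U\beta$.
\end{proof}

In degrees less than $\codim(V-U)$, equation \eqref{e.def} is the
definition used in \cite{EG00}. Thus $\tau^G$ is the map of Edidin and
Graham.

\subsection{Functorial properties}

\begin{thm} \label{t.tau}
The maps $\tau^G$ satisfy the following.

(a) They commute with push-forward by equivariant proper morphisms.

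(b) For $\epsilon \in K^G(X)$ and $\alpha \in G^G(X)$, we have
$\tau^G(\epsilon\alpha) = \ch^G(\epsilon)\,\tau^G(\alpha)$.

(c) For an equivariant morphism $f: X \rightarrow Y$, we have
$\tau^G f^* = \td^G(T_f)\,f^*\tau^G$ in each of these cases:
\begin{enumerate}
\item[(i)] $f$ is smooth and has a $G$-linearized relatively ample line
bundle;
\item[(ii)] $f$ is l.c.i., $X$ and $Y$ embed equivariantly in smooth
$G$-schemes, and $G$ is special or connected.
\end{enumerate}

(d) If the action on $X$ is free, then $\tau^G = \tau_{X/G}$.

No other family of maps satisfies both (c)(i) and (d).
\end{thm}

\begin{proof}
An identity in $\prod_i CH^i_G(X)$ can be checked after applying all the
$r_m$. Push-forward, pullback and the action of vector bundles commute with
$k_m$ and $r_m$. On Chow groups they also commute with multiplication by
$\td(M^m)^{-1}$. So \eqref{e.def} reduces (a), (b) and (c) to the
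corresponding ordinary formulas for $X_m$ and the induced morphisms
$f_m: X_m \rightarrow Y_m$. By descent, $f_m$ is proper, smooth or l.c.i.\
whenever $f$ is, and $T_f$ descends to $T_{f_m}$. This proves (a) and (b).

In case (c)(i), the linearized line bundle descends to an $f_m$-ample line
bundle, and Lemma \ref{l.smooth} applies.

For (c)(ii), note that $U_m/G$ is a scheme, since it is covered by $m$ open
copies of $(G\backslash GL_n) \times M^{m-1}$. When $U/G$ is a scheme and
$G$ is special or connected, the quotient $Z_U$ of a smooth $G$-scheme $Z$
is a smooth scheme \cite[Proposition 23]{EG98}. Hence $X_m$ and $Y_m$ embed
in smooth schemes, and \eqref{e.pull} applies.

If the action on $X$ is free, then \eqref{e.bundle} says that $\tau_{X/G}$
satisfies \eqref{e.def}. This proves (d). Finally, (c)(i) for
$X \times U \rightarrow X$ and (d) for $X \times U$ together imply
\eqref{e.def}, which gives uniqueness.
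\end{proof}

\section{The Riemann-Roch isomorphism} \label{s.iso}
Put
$$\widehat{G^G(X)_\Q} = \varprojlim_m\, G^G(X)_\Q/I^mG^G(X)_\Q .$$
As in \cite[Section 4]{EG00}, we tensor with $\Q$ before completing.
Theorem \ref{t.ideals} will show that $I$ can be replaced by $I_G$.

\begin{thm} \label{t.iso}
For every $G$-space $X$, the map $\tau^G$ factors through the completion
and induces an isomorphism
$$\widehat{G^G(X)_\Q} \stackrel{\simeq}{\rightarrow}
\prod_{i=0}^\infty CH^i_G(X).$$
\end{thm}

\begin{proof}
Let $P$ be the product, and let $N_m \subset P$ be the kernel of $r_m$.
By \eqref{e.def},
$$r_m\,\tau^G = \td(M^m)^{-1}\,\tau_{X_m}\,k_m .$$
The Todd class is invertible, and $\tau_{X_m}$ is bijective by ordinary
Riemann-Roch. So Theorem \ref{t.comp} shows that $r_m\tau^G$ maps
$G^G(X)_\Q$ onto $CH^*(X_m)$ with kernel $I^mG^G(X)_\Q$. It follows that
$\tau^G$ induces isomorphisms
\begin{equation} \label{e.level}
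G^G(X)_\Q/I^mG^G(X)_\Q \stackrel{\simeq}{\rightarrow} P/N_m .
\end{equation}

Because $U_m \times M \subset U_{m+1}$, the space $X_{m+1}$ contains a
vector bundle over $X_m$ as an open subspace. Hence $N_{m+1} \subset N_m$,
and \eqref{e.level} is an isomorphism of inverse systems. Since $r_m$
preserves degrees, $N_m$ is a product of subgroups
$N_m^i \subset CH^i_G(X)$. These vanish for $m>i$, because $D^m$ has
codimension $m$. Therefore
\[
\varprojlim_m P/N_m = \prod_{i=0}^\infty \varprojlim_m CH^i_G(X)/N^i_m = P.
\qedhere
\]
\end{proof}

\section{Other completions} \label{s.more}
We finish by replacing $I$ with ideals that do not depend on the embedding
of $G$. Let $I_X \subset K^G(X)$ be the ideal of classes whose rank is zero
at every point.

\begin{thm} \label{t.ideals}
If $r > \dim X_m$, then
$$I^rG^G(X) \subset I_G^rG^G(X) \subset I_X^rG^G(X) \subset I^mG^G(X).$$
Consequently $I$, $I_G$ and $I_X$ define the same completion of $G^G(X)$,
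and the same completion of $G^G(X)_\Q$.
\end{thm}

The proof uses a standard nilpotence statement.

\begin{lemma} \label{l.nil}
If $Z$ is a space of dimension at most $d$, then any product of $d+1$
classes of rank zero in $K(Z)$ annihilates $G(Z)$.
\end{lemma}

\begin{proof}
We use induction on $d$, starting from the empty space. Let
$\xi = [A]-[B]$ have rank zero, and let $\alpha \in G(Z)$. The space $Z$ has
a dense open subspace $W$ which is a scheme. After shrinking $W$ around its
generic points, the bundles $A$ and $B$ are isomorphic on $W$. By
localization, $\xi\alpha$ is pushed forward from $Z-W$, which has dimension
at most $d-1$. By induction and the projection formula, any product of $d$
further classes of rank zero annihilates $\xi\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ideals}]
The first two inclusions hold because the homomorphisms
$R \rightarrow R(G) \rightarrow K^G(X)$ preserve rank. Elements of $I_X$
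induce classes of rank zero on $X_m$, so Lemma \ref{l.nil} gives
$I_X^rG^G(X) \subset \ker k_m$. By Theorem \ref{t.comp}, this kernel is
$I^mG^G(X)$.
\end{proof}

Theorems \ref{t.tau}, \ref{t.iso} and \ref{t.ideals} together give the
theorem stated in the introduction.

\begin{remark}
Theorem \ref{t.ideals} also recovers \cite[Theorem 6.1(a)]{EG00}, with an
explicit exponent. When $X$ is a point it says that $I\,R(G)$ and $I_G$
define the same topology on $R(G)$. This is Segal's comparison of
augmentation ideals, extended to all characteristics in
\cite[Corollary 6.1]{EG00}.
\end{remark}

\end{document}
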